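\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Open Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\sub}{\subseteq}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Decomposable multiplications and regular subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

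\begin{abstract}
Let $B$ be a semisimple commutative Banach algebra. The elements of $B$ whose multiplication operators are decomposable form the Apostol algebra $\Dec(B)$, which contains the greatest regular closed subalgebra $\Reg(B)$. It has been an open problem since the work of Laursen and Neumann whether these two subalgebras always coincide. We show that they do not, by adapting the extension method of Arens. We also determine which unital algebras occur as $\Dec(B)$: they are exactly the commutants of operators relative to regular algebras. There is a polynomially convex set $K\sub\C^4$ such that $\Dec(P(K))$ is the disc algebra while $\Reg(P(K))$ consists of the constants. For every ordinal $\alpha$ there is a uniform algebra in which exactly $\alpha$ iterations of $\Dec$ are needed to reach $\Reg$.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $B$ be a commutative complex Banach algebra with character space $\Delta(B)$. One says that $B$ is \emph{regular} if, whenever $F\sub\Delta(B)$ is closed and $\phi\in\Delta(B)\setminus F$, some Gelfand transform $\wh b$ vanishes on $F$ but not at $\phi$. Many algebras, notably the measure algebras of non-discrete abelian groups, are not regular, and there are two established ways of singling out a part of $B$ which behaves as if it were. The first rests on the following theorem, proved by Albrecht \cite{Alb} for semisimple algebras, and by Inoue and Takahasi \cite{IT} and Neumann \cite{Neu} in general.

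\begin{theorem}\label{thm:reg}
Every commutative Banach algebra $B$ has a regular closed subalgebra $\Reg(B)$ which contains all the regular closed subalgebras of $B$.
\end{theorem}

The second comes from local spectral theory. A bounded operator $T$ on a Banach space $X$ is \emph{decomposable} if, for each open cover $\{G_1,G_2\}$ of $\C$, there are closed $T$-invariant subspaces $X_1,X_2$ with $X=X_1+X_2$ and $\sigma(T|_{X_j})\sub G_j$. The \emph{Apostol algebra} of $B$, which originates in \cite{Apo}, is
$$
\Dec(B)=\{b\in B: \text{the operator $x\mapsto bx$ on $B$ is decomposable}\}.
$$
The next theorem collects results of Apostol \cite{Apo}, Frunz\u a \cite{Fru} and Neumann \cite{Neu}. An account of both theorems is in \cite[Sections 4.3 and 4.4]{LN}.

\begin{theorem}\label{thm:dec}
Let $B$ be a semisimple commutative Banach algebra.
\begin{enumerate}[\rm(a)]
\item An element $b$ belongs to $\Dec(B)$ if and only if $\wh b$ is continuous for the hull-kernel topology of $\Delta(B)$.
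\item $\Dec(B)$ is a closed subalgebra of $B$, and $\Reg(B)\sub\Dec(B)$.
\item $B$ is regular if and only if $\Dec(B)=B$.
\end{enumerate}
\end{theorem}

This leads to the problem whether
\begin{equation}\label{eq:prob}
\Reg(B)=\Dec(B)
\end{equation}
for every semisimple commutative Banach algebra $B$. It goes back to the work of Laursen and Neumann \cite{LN92}, \cite{Neu}, \cite{LN}. The two subalgebras have been compared in particular classes, for example algebras of Fourier multipliers \cite{Hat} and Douglas algebras \cite{HI}, and analogues of Theorem \ref{thm:reg} for weaker forms of regularity have been found recently \cite{DD}. To our knowledge no algebra for which \eqref{eq:prob} fails has been known.

We shall solve this problem by treating it as a question about extensions. Given an algebra $A$, we look for a larger algebra in which the elements of $A$, and no others, act decomposably. The model for such constructions is the following theorem of Arens \cite{Are}.

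\begin{theorem}\label{thm:arens}
Let $A$ be a commutative unital Banach algebra, and let $a\in A$ satisfy $\|ax\|\ge\|x\|$ for all $x\in A$. Then $A$ embeds isometrically and unitally in a commutative Banach algebra in which $a$ has an inverse of norm at most $1$.
\end{theorem}

Arens adjoins a free variable, using the $\ell_1$-norm, and then factors out the relation which that variable ought to satisfy. Batty and Geyer \cite[Theorem 3.2]{BG} carried this over to the generator $U$ of a $C_0$-semigroup on a Banach space $X$. They work in $\ell_1(X)$ modulo the sequences
\begin{equation}\label{eq:BG}
(x_0,\ x_1-Ux_0,\ x_2-Ux_1,\ \dots),
\end{equation}
and a central point for them is that the commutant of $U$ acts on the resulting space, coordinate by coordinate.

The construction in Section \ref{s3} resembles this lifting, with $U$ an unbounded derivation, but in place of factoring out \eqref{eq:BG} we impose the single relation $x_1=Ux_0$. The decomposable multiplications of the resulting algebra turn out to be precisely those which are lifted from the commutant of $U$ (Theorem \ref{thm:der}). The choice $U=\dbar$ shows that \eqref{eq:prob} is false in general (Corollary \ref{cor:main}).

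In Section \ref{s4} two further constructions of Arens type give a description of all unital Apostol algebras. They are the algebras obtained from regular algebras by identifying characters, or equivalently the commutants of operators relative to regular algebras (Theorem \ref{thm:char}). This class includes $H^\infty(\Omega)$, in an equivalent norm, for each bounded domain $\Omega\sub\C^n$ (Example \ref{ex:hinf}), but it does not include every semisimple algebra (Example \ref{ex:wp}).

Sections \ref{s5} and \ref{s6} concern uniform algebras. In Theorem \ref{thm:PK} we show that \eqref{eq:prob} fails for an explicit uniform algebra with four generators. One can always reach $\Reg(B)$ by applying the operation $\Dec$ transfinitely often, and \eqref{eq:prob} asserts that one step is enough. In Theorem \ref{thm:ord} we show that the number of steps can be any ordinal.

\section{Preliminaries}\label{s2}

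By a \emph{Banach function algebra} we mean a semisimple commutative complex Banach algebra with an identity of norm $1$. For two such algebras, $A\sub B$ indicates that $A$ is a closed subalgebra of $B$ with the same identity and the same norm. We call $A$ \emph{an Apostol algebra} if $A=\Dec(B)$ for some Banach function algebra $B\supseteq A$. We say that $A$ is \emph{saturated} in $B$ if $A$ contains every $b\in B$ such that
$$
\phi(b)=\psi(b)\quad\text{whenever $\phi,\psi\in\Delta(B)$ and $\phi|_A=\psi|_A$}.
$$
The open unit disc is $\D$, the disc algebra is $A(\D)$, and $\partial$ and $\dbar$ are the Wirtinger derivatives. A function on a closed disc or polydisc is \emph{smooth} if it is the restriction of a $C^\infty$-function on the whole space.

Character spaces carry the Gelfand topology unless we say otherwise. The closed sets of the hull-kernel topology are the common zero sets of families of Gelfand transforms. We shall use the fact that if $\pi$ is a continuous map from a compact space into a Hausdorff space, then a continuous function which is constant on the fibres of $\pi$ has the form $g\circ\pi$, with $g$ continuous on the range of $\pi$.

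For ordinals $\gamma$, put
$$
\Dec^0(B)=B,\qquad \Dec^{\gamma+1}(B)=\Dec(\Dec^\gamma(B)),
$$
and take intersections at limit ordinals. The least $\alpha$ such that $\Dec^{\alpha+1}(B)=\Dec^\alpha(B)$ will be called the \emph{Apostol length} of $B$. The following statements are simple consequences of Theorem \ref{thm:dec}.

\begin{proposition}\label{prop:elem}
Let $B$ be a Banach function algebra of Apostol length $\alpha$.
\begin{enumerate}[\rm(a)]
\item $\Reg(\Dec(B))=\Reg(B)$.
\item $\Dec^\alpha(B)=\Reg(B)$. If $B$ is separable, then $\alpha$ is countable.
\item $\Dec(B)$ is saturated in $B$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a), (b): If $\Reg(B)\sub A\sub B$, then $\Reg(A)=\Reg(B)$ by maximality, and hence $\Reg(B)\sub\Dec(A)$. This gives (a), and by induction it gives $\Reg(B)\sub\Dec^\gamma(B)$ for all $\gamma$. The algebra $\Dec^\alpha(B)$ is regular by Theorem \ref{thm:dec}(c), so it equals $\Reg(B)$. A strictly decreasing transfinite sequence of closed subsets of a separable metric space is countable.

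\noindent
(c): Let $A=\Dec(B)$ and let $\pi:\Delta(B)\to\Delta(A)$ be the restriction map. By Theorem \ref{thm:dec}(a), $\pi$ remains continuous when $\Delta(B)$ is given the hull-kernel topology. If $\wh b$ is constant on the fibres of $\pi$, then $\wh b=g\circ\pi$ with $g$ continuous, so $b\in\Dec(B)$.
\end{proof}

We shall compute Apostol algebras by means of two lemmas, one for each inclusion. A map $\tau:\D\to\Delta(B)$ is an \emph{analytic disc} if $\wh b\circ\tau$ is holomorphic for every $b\in B$.

\begin{lemma}\label{lem:disc}
Let $B$ be a Banach function algebra and $\tau:\D\to\Delta(B)$ be an analytic disc. If $b\in\Dec(B)$, then $\wh b\circ\tau$ is constant.
\end{lemma}

\begin{proof}
For $\ep>0$, the set $F=\{\phi\in\Delta(B):|\phi(b)-\wh b(\tau(0))|\le\ep\}$ is hull-kernel closed. If $\wh x$ vanishes on $F$, then $\wh x\circ\tau$ vanishes near $0$ and therefore on $\D$. Hence $\tau(\D)\sub F$ for every $\ep>0$.
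\end{proof}

Let $B\sub P$ be Banach function algebras, and let $\pi$ be a continuous map of $\Delta(P)$ into a Hausdorff space $X$. We say that $B$ \emph{has cut-offs for} $\pi$ if, for each $x\in X$ and each open neighbourhood $V$ of $x$, there are $e\in B$ and an open neighbourhood $W$ of $x$ such that
$$
\wh e=1\ \text{ on $\pi^{-1}(W)$},\qquad \wh e=0\ \text{ on $\Delta(P)\setminus\pi^{-1}(V)$}.
$$
Only the characters of $P$ appear in this condition, so the next lemma can be applied without identifying $\Delta(B)$.

\begin{lemma}\label{lem:cut}
Assume that $B$ has cut-offs for $\pi$. If $b\in B$ and its Gelfand transform on $\Delta(P)$ is constant on the fibres of $\pi$, then $b\in\Dec(B)$.
\end{lemma}

\begin{proof}
Write $\wh b=g\circ\pi$ on $\Delta(P)$, where $g$ is continuous on the compact range of $\pi$, and let $\ep>0$. By compactness there are $e_1,\dots,e_n\in B$ and $\lambda_1,\dots,\lambda_n\in\C$ such that the sets $\{\wh e_j=1\}$ cover $\Delta(P)$, and $|\wh b-\lambda_j|\le\ep$ at each point of $\Delta(P)$ where $\wh e_j\ne0$. Then $\prod_j(1-e_j)=0$, so the hull-kernel open sets
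$$
G_j=\{\phi\in\Delta(B):\phi(e_j)\ne0\}
$$
cover $\Delta(B)$. The spectral radius $r$ of an element is the same in $B$ as in $P$, so
$$
|\phi(e_j)|\,|\phi(b)-\lambda_j|^k\le r\big(e_j(b-\lambda_j)^k\big)\le\|e_j\|\,\ep^k\qquad(\phi\in\Delta(B),\ k\ge1).
$$
Thus $|\phi(b)-\lambda_j|\le\ep$ for $\phi\in G_j$. As $\ep$ is arbitrary, $\wh b$ is hull-kernel continuous on $\Delta(B)$.
\end{proof}

Conversely, decomposability provides cut-offs, together with norm estimates.

\begin{lemma}\label{lem:split}
Let $B$ be a Banach function algebra, $a\in\Dec(B)$ and $0<s<t$. There exist $e\in B$, $y_k\in B$ and a constant $\kappa$ such that
$$
\|a^ke\|\le\kappa t^k,\qquad 1-e=a^ky_k,\qquad \|y_k\|\le\kappa s^{-k}\qquad(k\ge1).
$$
Moreover $\wh e=1$ where $|\wh a|<s$, and $\wh e=0$ where $|\wh a|>t$.
\end{lemma}

\begin{proof}
Let $T$ be multiplication by $a$, and let $B=X_1+X_2$ be a decomposition for the cover by $\{|\lambda|<t\}$ and $\{|\lambda|>s\}$. Choose $e\in X_1$ with $1-e\in X_2$, and put $y_k=(T|_{X_2})^{-k}(1-e)$. The estimates follow from the spectral radius formula. For the last statement, apply a character and let $k\to\infty$.
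\end{proof}

\section{Kernels of unbounded derivations}\label{s3}

Let $C$ be a Banach function algebra. A \emph{derivation} on $C$ is a linear map $U:D(U)\to C$, defined on a subalgebra containing $1$, such that $U(xy)=xUy+yUx$. In particular $U1=0$. We say that $D(U)$ is \emph{normal} if, for any two disjoint closed subsets of $\Delta(C)$, there is $x\in D(U)$ with $\wh x=1$ on the first and $\wh x=0$ on the second. Multiplication by $c\in C$ preserves $D(U)$ and commutes with $U$ if and only if $c\in\Ker U$. So $\Ker U$ is the part of the commutant of $U$ which lies in $C$.

The space $\ell_1(C)$ of summable sequences $f=(x_n)_{n\ge0}$ is a Banach function algebra under convolution. Its character space is $\Delta(C)\times\cD$, with
$$
\wh f(\phi,\zeta)=\sum_{n=0}^\infty\phi(x_n)\zeta^n .
$$
We identify $c\in C$ with $(c,0,0,\dots)$, so that $c$ acts on $\ell_1(C)$ in each coordinate separately.

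\begin{theorem}\label{thm:der}
Let $U$ be a closed derivation on $C$ with normal domain, and let
$$
B=\{(x_n)\in\ell_1(C): x_0\in D(U),\ x_1=Ux_0\}.
$$
Then the following hold:
\begin{enumerate}[\rm(a)]
\item $B$ is a closed unital subalgebra of $\ell_1(C)$,
\item $\Dec(B)=\Ker U$,
\item $\Reg(B)=\Reg(\Ker U)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The product of $(x_n)$ and $(y_n)$ begins with $x_0y_0$ and $x_0y_1+x_1y_0$. So $B$ is a unital subalgebra because $U$ is a derivation, and it is closed because $U$ is closed. Clearly $B\cap C=\Ker U$.

Let $f=(x_n)\in\Dec(B)$. For each $\phi\in\Delta(C)$, the map $\zeta\mapsto(\phi,\zeta)|_B$ is an analytic disc in $\Delta(B)$. By Lemma \ref{lem:disc}, $\phi(x_n)=0$ for $n\ge1$. Hence $f\in B\cap C=\Ker U$.

For the reverse inclusion, we first note that $U$ is local. Suppose that $x\in D(U)$ and $\wh x=0$ on an open set $W$, and let $\phi\in W$. Take $y\in D(U)$ with $\phi(y)=1$ and $\wh y=0$ outside $W$. Then $xy=0$, so
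$$
0=\phi(xUy+yUx)=\phi(Ux).
$$
Since $U1=0$, it follows that $\wh{Ux}$ vanishes on any open set on which $\wh x$ is constant.

Now let $\pi(\phi,\zeta)=\phi$, and let $V$ be an open neighbourhood of $\phi_0\in\Delta(C)$. Choose open sets $W\ni\phi_0$ and $W'\supseteq\Delta(C)\setminus V$ with disjoint closures, and $x\in D(U)$ with $\wh x=1$ on $W$ and $\wh x=0$ on $W'$. The element $e=(x,Ux,0,0,\dots)$ belongs to $B$, and $\wh e$ is $1$ on $\pi^{-1}(W)$ and $0$ on $\pi^{-1}(W')$. So $B$ has cut-offs for $\pi$, and Lemma \ref{lem:cut} gives $\Ker U\sub\Dec(B)$. This proves (b), and (c) follows from Proposition \ref{prop:elem}(a).
\end{proof}

\begin{corollary}\label{cor:main}
There is a separable Banach function algebra $B$ such that $\Dec(B)$ is isometrically isomorphic to $A(\D)$ and $\Reg(B)=\C1$. In particular \eqref{eq:prob} fails for $B$.
\end{corollary}

\begin{proof}
Let $C=C(\cD)$. The operator $\dbar$, defined on the smooth functions, is closable in $C$, since uniform convergence implies convergence of distributions on $\D$. Its closure $U$ is a derivation with normal domain. The closed subspace $\Ker U$ contains the polynomials in $z$, and its elements are holomorphic in $\D$ by Weyl's lemma. So $\Ker U=A(\D)$. By Lemma \ref{lem:disc}, $\Reg(A(\D))\sub\Dec(A(\D))=\C1$. Now apply Theorem \ref{thm:der}.
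\end{proof}

\section{Characterising Apostol algebras}\label{s4}

Corollary \ref{cor:main} shows that an Apostol algebra need not be regular. We now show that it can always be recovered from a regular algebra by identifying characters. We follow the scheme of Theorem \ref{thm:arens}, adjoining idempotents instead of an inverse.

\begin{theorem}\label{thm:ext}
Let $B$ be a Banach function algebra and $A=\Dec(B)$. There exist Banach function algebras $\tilde B\supseteq B$ and $C$, with $A\sub C\sub\tilde B$, such that
\begin{enumerate}[\rm(a)]
\item $C$ is regular,
\item $A$ is saturated in $C$.
\end{enumerate}
In particular $\Dec(B)\sub\Reg(\tilde B)$.
\end{theorem}

\begin{proof}
Let $I$ be a dense subset of $A$. For $a\in I$, Lemma \ref{lem:split} provides $e_a\in B$ such that $\wh e_a=1$ where $|\wh a|<1$ and $\wh e_a=0$ where $|\wh a|>2$. Put $R_a=\max(1,\|e_a\|)$. Let $P$ be the space of formal sums
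$$
f=\sum_F b_Fp_F,\qquad \|f\|:=\sum_F\|b_F\|\prod_{a\in F}R_a<\infty,
$$
where $F$ runs through the finite subsets of $I$ and $b_F\in B$. With the product determined by $p_Fp_G=p_{F\cup G}$, this is a commutative Banach algebra with identity $p_\emptyset$, and it contains $B$ as $Bp_\emptyset$. We write $p_a$ for $p_{\{a\}}$.

For $\phi\in\Delta(B)$ and $\xi\in\C^I$ with $|\xi_a|\le R_a$ for all $a$, let
$$
f(\phi,\xi)=\sum_F\phi(b_F)\prod_{a\in F}\xi_a .
$$
The series converges uniformly, so $f(\phi,\cdot)$ is continuous for the product topology, and it is affine in each coordinate. The characters of $P$ are the evaluations at the points of $\Delta(B)\times\{0,1\}^I$. Call $\xi$ \emph{admissible} for $\phi$ if $\xi_a=1$ whenever $|\phi(a)|<1$, and $\xi_a=0$ whenever $|\phi(a)|>2$. Let
\begin{gather*}
Y=\{(\phi,\xi)\in\Delta(B)\times\{0,1\}^I:\text{$\xi$ is admissible for $\phi$}\},\\
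J=\{f\in P: f=0\text{ on }Y\},\qquad \tilde B=P/J .
\end{gather*}
Every $\phi\in\Delta(B)$ is the first coordinate of some point of $Y$. Since $J$ is an intersection of maximal ideals, $\tilde B$ is semisimple.

To see that $B$ embeds isometrically in $\tilde B$, define a linear contraction $E:P\to B$ by
$$
Ef=\sum_F b_F\prod_{a\in F}e_a .
$$
We claim that, for fixed $f$, $\phi$ and $\lambda\in\C$,
\begin{equation}\label{eq:E}
\text{if $f(\phi,\xi)=\lambda$ whenever $(\phi,\xi)\in Y$, then $\phi(Ef)=\lambda$.}
\end{equation}
Indeed, an affine function of one variable which takes the value $\lambda$ at $0$ and at $1$ is constant. By induction on $k$, it follows that $f(\phi,\xi)=\lambda$ for every admissible $\xi$ with at most $k$ coordinates outside $\{0,1\}$. By continuity the same holds for every admissible $\xi$. The point $\xi=(\phi(e_a))_{a\in I}$ is admissible, and there $f(\phi,\xi)=\phi(Ef)$. This proves \eqref{eq:E}. Taking $\lambda=0$ shows that $E$ vanishes on $J$. Hence
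$$
\|b\|=\|E(b+f)\|\le\|b+f\|\qquad(b\in B,\ f\in J),
$$
and so $B\sub\tilde B$.

Next, $\Delta(\tilde B)=Y$. For let $(\phi,\xi)$ be a character of $P$ outside $Y$. Suppose first that $|\phi(a)|<1$ and $\xi_a=0$ for some $a\in I$. By Theorem \ref{thm:dec}(a) there is $b\in B$ with $\phi(b)\ne0$ and $\wh b=0$ on $\{|\wh a|\ge1\}$. Then $b(1-p_a)$ belongs to $J$ and does not vanish at $(\phi,\xi)$. In the other case $|\phi(a)|>2$ and $\xi_a=1$ for some $a$, and we use $bp_a$, where $\phi(b)\neq0$ and $\wh b=0$ on $\{|\wh a|\le2\}$.

Let $C$ be the closed subalgebra of $\tilde B$ generated by $A$ and the cosets of the $p_a$. Let $\pi:Y\to\{0,1\}^I$ be the second projection. Finite products of elements $p_a$ and $1-p_a$ show that $C$ has cut-offs for $\pi$. If $\phi|_A\ne\psi|_A$, then some element of $A$ takes the values $0$ at $\phi$ and $3$ at $\psi$, so there is $a\in I$ with $|\phi(a)|<1$ and $|\psi(a)|>2$. In that case no $\xi$ is admissible for both $\phi$ and $\psi$. It follows that the elements of $A$, and hence all elements of $C$, are constant on the fibres of $\pi$. By Lemma \ref{lem:cut}, $\Dec(C)=C$, and so $C$ is regular.

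Finally, let $c=f+J\in C$ take equal values at any two characters of $C$ which agree on $A$. Then, for $(\phi,\xi)\in Y$, the value $f(\phi,\xi)$ depends only on $\phi|_A$. Put $b=Ef$. By \eqref{eq:E}, $\phi(b)=f(\phi,\xi)$ for all $(\phi,\xi)\in Y$. Thus $c=b\in B$, and $\phi(b)$ depends only on $\phi|_A$. By Proposition \ref{prop:elem}(c), $c\in A$.
\end{proof}

A \emph{Banach $C$-module} is a Banach space on which $C$ acts through a bounded unital homomorphism. If $U:M\to N$ is a bounded linear operator between Banach $C$-modules, its \emph{commutant relative to} $C$ is the closed unital subalgebra
$$
\{U\}'_C=\{c\in C: U(cx)=cUx\text{ for all }x\in M\}.
$$

\begin{theorem}\label{thm:char}
Let $A$ be a Banach function algebra. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $A=\Dec(B)$ for some Banach function algebra $B\supseteq A$.
\item $A$ is saturated in some regular Banach function algebra $C\supseteq A$.
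\item $A=\{U\}'_C$ for some regular Banach function algebra $C\supseteq A$ and some bounded operator $U$ between Banach $C$-modules.
\end{enumerate}
For any $B$ as in {\rm(i)}, $\Reg(B)=\Reg(A)$.
\end{theorem}

\begin{proof}
The last statement is Proposition \ref{prop:elem}(a), and (i)$\Rightarrow$(ii) is contained in Theorem \ref{thm:ext}.

\noindent
(ii)$\Rightarrow$(iii): Let $R=\{(\phi,\psi)\in\Delta(C)^2:\phi|_A=\psi|_A\}$. Let $M$ and $N$ both be the space of continuous functions on $R$, with $c\in C$ acting as multiplication by $\phi(c)$ on $M$ and by $\psi(c)$ on $N$. Take $U$ to be the identity map.

\noindent
(iii)$\Rightarrow$(i): We first adjoin to $C$ a second copy of itself, glued to the first along $A$. Let $Q$ be the quotient of the projective tensor product $C\mathbin{\wh\otimes}C$ by the closed ideal generated by the elements $a\otimes1-1\otimes a$ for $a\in A$. We keep the notation $c\otimes c'$ for cosets in $Q$. There is a contractive homomorphism $m:Q\to C$ with $m(c\otimes c')=cc'$. Since $A$ commutes with $U$, there is also a bounded linear map which sends $c\otimes c'\in Q$ to the operator $x\mapsto cU(c'x)$. Applying this map, we find that for $c\in C$,
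\begin{equation}\label{eq:dom}
c\otimes1=1\otimes c\ \text{ in $Q$}\quad\Longleftrightarrow\quad c\in A .
\end{equation}

The algebra $Q$ may not be semisimple, so we lift its second copy of $C$ to an algebra of power series. Let $S$ be a dense subset of the closed unit ball of $C$. Let $P$ be the algebra of power series $f=\sum_\nu c_\nu w^\nu$ in commuting variables $w_s$ $(s\in S)$, with $c_\nu\in C$ and $\|f\|=\sum_\nu\|c_\nu\|<\infty$. This is a Banach function algebra containing $C$, and $\Delta(P)=\Delta(C)\times\cD^S$. Let $q:P\to Q$ be the contractive homomorphism given by
$$
q(c)=c\otimes1\quad(c\in C),\qquad q(w_s)=1\otimes s\quad(s\in S).
$$
Every $c\in C$ can be written as $\sum_n\beta_ns_n$ with $s_n\in S$ and $\sum_n|\beta_n|<\infty$, so the range of $q$ contains $1\otimes C$. Define
$$
B=q^{-1}(1\otimes C)=\{f\in P: q(f)=1\otimes m(q(f))\}.
$$
This is a closed unital subalgebra of $P$, and $B\cap C=A$ by \eqref{eq:dom}.

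Let $f\in\Dec(B)$. For $(\phi,\omega)\in\Delta(P)$, the map $\zeta\mapsto(\phi,\zeta\omega)|_B$ is an analytic disc. By Lemma \ref{lem:disc} and continuity, $\wh f(\phi,\omega)=\wh f(\phi,0)$. So $f$ equals its constant term, and $f\in B\cap C=A$.

Conversely, let $a\in A$. By Lemma \ref{lem:cut} it suffices to show that $B$ has cut-offs for $\wh a:\Delta(P)\to\C$. Fix $\lambda\in\C$ and $\delta>0$, and put $u=(a-\lambda)/\delta\in A$. Since $C$ is regular, $u\in\Dec(C)$. Apply Lemma \ref{lem:split} to $u$ in $C$, with $(s,t)=(1,2)$, $(3,4)$ and $(5,6)$, to obtain elements $e_j$ and $y_{j,k}$ for $j=1,2,3$ respectively. In $Q$ we have
$$
e_1\otimes(1-e_2)=u^ke_1\otimes y_{2,k},\qquad (1-e_3)\otimes e_2=y_{3,k}\otimes u^ke_2\qquad(k\ge1).
$$
The norms of the right-hand sides are $O((2/3)^k)$ and $O((4/5)^k)$, so both elements are zero. Choose $p\in P$ with $q(p)=1\otimes e_2$, and let
$$
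e=e_1+(e_3-e_1)p .
$$
Then
$$
q(e)=e_1\otimes(1-e_2)+e_3\otimes e_2=1\otimes e_2,
$$
so $e\in B$. On $\Delta(P)$, we have $\wh e=1$ where $|\wh a-\lambda|<\delta$, and $\wh e=0$ where $|\wh a-\lambda|>6\delta$. These are the required cut-offs.
\end{proof}

In algebraic language, \eqref{eq:dom} says that $A$ is its own dominion in $C$, a notion due to Isbell \cite{Isb}. By taking $I$ and $S$ countable, one sees that $B$ in (i) can be chosen to be separable if and only if $C$ in (ii) or (iii) can be.

\begin{example}\label{ex:hinf}
Let $\Omega$ be a bounded domain in $\C^n$, and let $d(z)$ be the distance from $z$ to its boundary. Let $C$ be the Banach function algebra of all $f\in C^1(\Omega)$ with
$$
\|f\|:=\sup_\Omega|f|+\sup_\Omega d\,|\nabla f|<\infty .
$$
If $f\in C$ is real-valued and $L$ is a compact interval containing its range, then $\chi\mapsto\chi\circ f$ is a homomorphism of $C^1(L)$ into $C$. So $\wh f$ takes values in $L$, and $\chi\circ\wh f$ is a Gelfand transform for each $\chi\in C^1(L)$. Hence $\wh f$ is hull-kernel continuous. Such functions span $C$, so $C$ is regular.

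Define $U:C\to C_b(\Omega)^n$ by $Uf=(d\,\partial f/\partial\bar z_j)_{j=1}^n$. Then $\{U\}'_C=\Ker U$, and Cauchy's estimates show that this is $H^\infty(\Omega)$ with an equivalent norm. Theorem \ref{thm:char} and Lemma \ref{lem:disc} give an algebra $B$ with $\Dec(B)=H^\infty(\Omega)$ and $\Reg(B)=\C1$. The same argument applies to $H^\infty(\Omega)\cap C(\overline\Omega)$.
\end{example}

The next example shows that the conditions of Theorem \ref{thm:char} are a real restriction. It is a variant of the familiar argument that decomposable convolution operators have natural spectra (see \cite{Alb}, \cite[Chapter 4]{LN}).

\begin{example}\label{ex:wp}
The measure algebra $M(\T)$ is not an Apostol algebra. By the Wiener--Pitt phenomenon \cite[Section 5.3]{Rud}, there is a non-invertible $\mu\in M(\T)$ whose Fourier coefficients $\mu_n$ satisfy $|\mu_n|\ge1$ for all $n\in\Z$. Suppose that $M(\T)\sub B$ and $\mu\in\Dec(B)$, and take $e$ and $y_1$ from Lemma \ref{lem:split} with $s=1/4$ and $t=1/2$. If $g(z)=z^n$, regarded as an element of $L^1(\T)\sub M(\T)$, then $\mu_n^k\,ge=g\mu^ke\to0$ as $k\to\infty$, so $ge=0$. By density $ge=0$ for every $g\in L^1(\T)$, and therefore
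$$
\|g\|=\|g\mu y_1\|\le\|y_1\|\,\|\mu*g\|\qquad(g\in L^1(\T)).
$$
So convolution by $\mu$ is bounded below on $L^1(\T)$. It has dense range, so it is invertible. The inverse commutes with translations, and hence it is convolution by a measure \cite[Section 3.8]{Rud}. This contradicts the choice of $\mu$.
\end{example}

\section{Uniform algebras}\label{s5}

The algebras constructed so far carry $\ell_1$-norms. In this section and the next we require the extension to be a uniform algebra. Theorem \ref{thm:der} survives this change, because the first two Taylor coefficients of a holomorphic function are controlled by its supremum. A transverse derivative along a thin set is also the mechanism behind Kallin's non-local function algebra \cite{Kal}.

\begin{proposition}\label{prop:unif}
Let $X$ be a compact Hausdorff space and $U$ be a closed derivation on $C(X)$ with normal domain. Let $B$ consist of the functions $f\in C(X\times\cD)$ which are holomorphic in the second variable $w\in\D$ and satisfy
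$$
f(\cdot,0)\in D(U),\qquad \frac{\partial f}{\partial w}(\cdot,0)=U\big(f(\cdot,0)\big).
$$
Then $B$ is a uniform algebra, and $\Dec(B)=\Ker U$.
\end{proposition}

\begin{proof}
The set $B$ is a unital subalgebra by the product rule. It is uniformly closed by Cauchy's estimate and the closedness of $U$. It contains $w^2$, $w^3$ and $x+wUx$ for $x\in D(U)$, and these functions separate points. The rest is as in Theorem \ref{thm:der}: Lemma \ref{lem:disc} applies to the discs in the variable $w$, and the functions $x+wUx$ supply cut-offs for the projection of $X\times\cD$ onto $X$.
\end{proof}

For $U=\dbar$ this leads to a very concrete example. For a compact set $K\sub\C^n$, let $P(K)$ be the closure of the holomorphic polynomials in $C(K)$.

\begin{theorem}\label{thm:PK}
Let
$$
K=\big\{(z,\ \bar z+w,\ w^2,\ w^3): z,w\in\cD\big\}\sub\C^4 .
$$
Then the following hold:
\begin{enumerate}[\rm(a)]
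\item $\Dec(P(K))$ is the disc algebra in the first coordinate,
\item $\Reg(P(K))=\C1$,
\item $K$ is polynomially convex.
\end{enumerate}
\end{theorem}

\begin{proof}
We identify $P(K)$ with the closed unital subalgebra $B$ of $C(\cD^2)$ generated by $z$, $u:=\bar z+w$, $w^2$ and $w^3$. Let $H$ be the closed unital algebra generated by $z$, $\bar z$ and $w$. Then $B\sub H$ and $\Delta(H)=\cD^2$.

For $k\ge2$, $B$ contains $w^k$, and hence it contains $\bar z^jw^k=(u-w)^jw^k$. Thus $w^2H\sub B$. If $\chi(z)=p(z,\bar z)$ for a polynomial $p$, then $p(z,u)-(\chi+w\dbar\chi)\in w^2H$. By approximation in the $C^1$-norm,
\begin{equation}\label{eq:chi}
\chi(z)+w\,\dbar\chi(z)\in B\qquad\text{for every smooth function $\chi$ on $\cD$}.
\end{equation}
So $B$ has cut-offs for $(z,w)\mapsto z$, and $A(\D)\sub\Dec(B)$ by Lemma \ref{lem:cut}.

On the other hand, the four generators belong to the algebra of Proposition \ref{prop:unif} for the derivation $U$ of Corollary \ref{cor:main}, and so does all of $B$. If $f\in\Dec(B)$, then $f$ is independent of $w$ by Lemma \ref{lem:disc}, and therefore $f\in\Ker U=A(\D)$. This proves (a), and (b) follows as in Corollary \ref{cor:main}.

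For (c) we show that each character $\phi$ of $B$ is a point evaluation. If $\phi(w^2)\ne0$, then $h\mapsto\phi(w^2h)/\phi(w^2)$ is a character of $H$ which extends $\phi$, and we are done. If $\phi(w^2)=0$, then $\phi(w^2h)^2=\phi(w^2)\phi(w^2h^2)=0$, so $\phi$ vanishes on $w^2H$. Hence $\chi\mapsto\phi(\chi+w\dbar\chi)$, which is defined by \eqref{eq:chi}, is a character of the algebra of smooth functions on $\cD$. It is therefore evaluation at some $z_0\in\cD$, and $\phi$ agrees with evaluation at $(z_0,0)$ on the four generators.
\end{proof}

There is no such example in one variable. If $K\sub\C$ is polynomially convex, the elements of $\Dec(P(K))$ are locally constant on the interior of $K$, by Lemma \ref{lem:disc}. The continuous functions with that property form a $C^*$-algebra, which is contained in $P(K)$ by Mergelyan's theorem. So \eqref{eq:prob} holds for $P(K)$.

\begin{question}
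Does \eqref{eq:prob} hold for $P(K)$ whenever $K$ is a compact subset of $\C^2$, or of $\C^3$?
\end{question}

\section{Iterated Apostol algebras}\label{s6}

By Proposition \ref{prop:elem}, \eqref{eq:prob} holds exactly when the Apostol length of $B$ is at most $1$. The algebras in Corollary \ref{cor:main} and Theorem \ref{thm:PK} have length $2$. The following theorem shows that no bound on the length is possible, and that the restriction for separable algebras in Proposition \ref{prop:elem}(b) is the only one.

\begin{theorem}\label{thm:ord}
For every ordinal $\alpha$ there is a uniform algebra $B$ of Apostol length $\alpha$ with $\Reg(B)=\C1$. If $\alpha$ is countable, $B$ can be chosen to be separable.
\end{theorem}

We may assume that $\alpha\ge1$. The idea is to have variables of every rank below $\alpha$, coupled in such a way that a function becomes holomorphic in a variable once it is independent of the variables of lower rank. As is usual when an ordinal index is to be prescribed, they are arranged along a well-founded tree.

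Let $\mathcal T$ be the set of non-empty finite sequences $t=(\beta_1,\dots,\beta_k)$ of ordinals with $\alpha>\beta_1>\dots>\beta_k$. The \emph{rank} of $t$ is $\rho(t)=\beta_k$. The \emph{children} of $t$ are the sequences $(t,\beta)$ with $\beta<\rho(t)$. Let $G_1(t)$ be the set of children of $t$, and $G_{j+1}(t)$ be the set of children of members of $G_j(t)$. The members of $\bigcup_{j\ge1}G_j(t)$ are the \emph{descendants} of $t$. They all have rank less than $\rho(t)$.

Let $Y=\cD^{\mathcal T}$, with coordinates $w_t$ and corresponding derivatives $\partial_t$ and $\dbar_t$. Let $\mathcal A$ be the set of smooth functions $f$ of finitely many coordinates such that, for every $t\in\mathcal T$,
\begin{equation}\label{eq:sys}
4\,\dbar_tf=w_t\sum_{s\in G_1(t)}\partial_sf\qquad\text{on }\{w\in Y: w_s=0\text{ for all }s\in G_1(t)\}.
\end{equation}
The sum has only finitely many non-zero terms. By the product rule $\mathcal A$ is a unital algebra. Let $B$ be its closure in $C(Y)$.

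We shall need two kinds of elements of $\mathcal A$. Firstly, $w_t^2$ and $w_t^3$ belong to $\mathcal A$, since they are holomorphic and their derivatives vanish when $w_t=0$. In particular $B$ separates the points of $Y$. Secondly, let $s$ be a child of $t$, let $\chi\in C^\infty(\C)$ be constant near $0$, and put
\begin{equation}\label{eq:bump}
e=\chi(w_t)+4w_s\,\frac{\dbar\chi(w_t)}{w_t},
\end{equation}
where the quotient is $0$ for $w_t$ near $0$. Then $e\in\mathcal A$. Indeed, in the equation \eqref{eq:sys} for $t$ both sides equal $4\dbar\chi(w_t)$. In the equation for the parent of $t$, if there is one, both sides vanish because $\partial_te=0$ when $w_t=0$. In all the other equations, including that for $s$, both sides vanish identically.

The equations \eqref{eq:sys} involve derivatives on thin sets, so it is not obvious that they impose anything on uniform limits. The next lemma deals with this. The factors $4$ and $w_t$ in \eqref{eq:sys} are there to make its constant independent of the number of generations involved. For $f\in C(Y)$, let $\osc_tf$ be the supremum of $|f(y)-f(y')|$ over all $y,y'\in Y$ which differ only at descendants of $t$.

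\begin{lemma}\label{lem:osc}
Let $f\in\mathcal A$ and $t\in\mathcal T$, and let $y\in Y$ satisfy $y_s=0$ for all descendants $s$ of $t$. Then
$$
|\dbar_tf(y)|\le\tfrac12\osc_tf .
$$
\end{lemma}

\begin{proof}
We begin with an estimate in one variable. Let $g$ be smooth on $\cD$, with $|g|\le\ep$ and $|\dbar g(\zeta)|\le\kappa|\zeta|$. For $0<\delta<1$, Stokes's theorem gives
$$
\frac1{2\pi i}\int_{|\zeta|=\delta}\frac{g(\zeta)}{\zeta^2}\,d\zeta
=\frac1{2\pi i}\int_{|\zeta|=1}\frac{g(\zeta)}{\zeta^2}\,d\zeta-\frac1\pi\int_{\delta<|\zeta|<1}\frac{\dbar g(\zeta)}{\zeta^2}\,dA(\zeta),
$$
where $dA$ is area measure. By Taylor's formula the left-hand side tends to $\partial g(0)$ as $\delta\to0$. Hence
\begin{equation}\label{eq:CP}
|\partial g(0)|\le\ep+2\kappa .
\end{equation}

Now let $\ep=\osc_tf$, and choose $n\ge1$ such that $f$ does not depend on the coordinates in $G_j(t)$ for $j>n$. For $\zeta\in\cD^n$, let $y[\zeta]$ be obtained from $y$ by setting all the coordinates in $G_j(t)$ equal to $\zeta_j$, for $1\le j\le n$. The function $p(\zeta)=f(y[\zeta])-f(y)$ is smooth, $|p|\le\ep$, and
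$$
\frac{\partial p}{\partial\zeta_j}=\sum_{s\in G_j(t)}\partial_sf(y[\zeta]),\qquad
\frac{\partial p}{\partial\bar\zeta_j}=\sum_{s\in G_j(t)}\dbar_sf(y[\zeta]).
$$
Each member of $G_{j+1}(t)$ is a child of exactly one member of $G_j(t)$. So adding the equations \eqref{eq:sys} for the members of $G_j(t)$ gives
\begin{equation}\label{eq:chain}
4\frac{\partial p}{\partial\bar\zeta_j}=\zeta_j\frac{\partial p}{\partial\zeta_{j+1}}\quad\text{when $j<n$ and $\zeta_{j+1}=0$},\qquad
\frac{\partial p}{\partial\bar\zeta_n}=0 .
\end{equation}
For $1\le j\le n$, let $m_j$ be the supremum of $|\partial p/\partial\zeta_j|$ over the points of $\cD^n$ with $\zeta_j=\dots=\zeta_n=0$, and let $m_{n+1}=0$. Fix $\zeta_1,\dots,\zeta_{j-1}$ and apply \eqref{eq:CP} to
$$
g(z)=p(\zeta_1,\dots,\zeta_{j-1},z,0,\dots,0).
$$
By \eqref{eq:chain} we may take $\kappa=m_{j+1}/4$. This yields
$$
m_j\le\ep+\tfrac12m_{j+1}\qquad(1\le j\le n),
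$$
and so $m_1\le2\ep$. Finally, the equation \eqref{eq:sys} for $t$ itself gives $4|\dbar_tf(y)|=|y_t|\,m_1\le2\ep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ord}]
For $\gamma\le\alpha$, let $B_\gamma$ be the closed subalgebra of $B$ consisting of the functions which are independent of each coordinate $w_t$ with $\rho(t)<\gamma$. By continuity such a function depends only on the coordinates of rank at least $\gamma$. We have $B_0=B$, $B_\alpha=\C1$, and $B_\gamma=\bigcap_{\beta<\gamma}B_\beta$ for limit ordinals $\gamma$. For $\gamma<\alpha$ and $t=(\gamma)$, the function $w_t^2$ lies in $B_\gamma\setminus B_{\gamma+1}$. We shall prove that
\begin{equation}\label{eq:step}
\Dec(B_\gamma)=B_{\gamma+1}\qquad(\gamma<\alpha).
\end{equation}
It then follows that $\Dec^\gamma(B)=B_\gamma$ for all $\gamma\le\alpha$. So $B$ has Apostol length $\alpha$, and $\Reg(B)=\C1$ by Proposition \ref{prop:elem}(b). If $\alpha$ is countable, then $Y$ is metrisable and $B$ is separable.

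Let $f\in B_\gamma$ and $\rho(t)=\gamma$. We claim that $f$ is holomorphic in $w_t\in\D$ when the other coordinates are fixed. Since $f$ is independent of the coordinates at descendants of $t$, we may fix those at $0$. Take $f_k\in\mathcal A$ converging uniformly to $f$. Then $\osc_tf_k\le2\|f_k-f\|\to0$. By Lemma \ref{lem:osc}, $\dbar_tf_k\to0$ uniformly on the disc in question, and the claim follows from Weyl's lemma. Thus every coordinate disc of rank $\gamma$ in $Y$ gives an analytic disc in $\Delta(B_\gamma)$. By Lemma \ref{lem:disc}, $\Dec(B_\gamma)\sub B_{\gamma+1}$.

For the reverse inclusion, let $\pi$ be the projection of $Y$ onto the coordinates of rank greater than $\gamma$. A basic neighbourhood $V$ of a point $x$ of its range is given by finitely many conditions $w_t\in V_t$, where $\rho(t)>\gamma$ and $V_t$ is an open subset of $\C$ containing $x_t$. For each of these $t$, choose $\chi_t\in C^\infty(\C)$ which is supported in $V_t$, equal to $1$ near $x_t$, and constant near $0$. The last condition is automatic if $x_t=0$, and otherwise we keep the support away from $0$. Let $e_t$ be the function \eqref{eq:bump} formed with $\chi_t$ and the child $s=(t,\gamma)$. It involves only coordinates of rank at least $\gamma$, so $e_t\in B_\gamma$. The product of the $e_t$ equals $1$ on $\pi^{-1}(W)$ for some neighbourhood $W$ of $x$, and it vanishes outside $\pi^{-1}(V)$. So $B_\gamma$, as a subalgebra of $C(Y)$, has cut-offs for $\pi$. The elements of $B_{\gamma+1}$ are constant on the fibres of $\pi$, and Lemma \ref{lem:cut} gives $B_{\gamma+1}\sub\Dec(B_\gamma)$. This establishes \eqref{eq:step}.
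\end{proof}

\end{document}
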